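\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\begin{document}
\title[Quasidiagonality by averaging]{Quasidiagonality of almost periodic crossed products by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Orfanos's theorem that an almost periodic action of a countable amenable residually finite group on a unital separable quasidiagonal C*-algebra $A$ has a quasidiagonal crossed product. One average over a F\o lner set embeds the crossed product approximately into matrices over $A$.
\end{abstract}

\maketitle

\section*{Introduction}
Crossed products need not inherit quasidiagonality, even when the group is $\mathbb Z$. Pimsner and Voiculescu (\cite{PV}) showed that they do for almost periodic actions of $\mathbb Z$, and Orfanos (\cite{O}) extended this to amenable residually finite groups, and from there to amenable maximally almost periodic groups. His proof smooths a tiling of the group into a partition of unity, uses its square root to build finite rank projections on $\ell^2(G)$, and estimates commutators with the group and with the algebra. The same projections appear in the MF version of the theorem by Li and Orfanos (\cite{LO}), which extends work of Hadwin and Shen (\cite{HS}). Kerr and Nowak have a related result for quasidiagonal actions (\cite[Theorem~3.5]{KN}), but it requires the algebra to be nuclear.

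In this note we prove Orfanos's theorem, under its original hypotheses, without the partition of unity, the projections or the commutator estimates. The group permutes a tile, since a tile is a set of coset representatives, and the algebra acts on it diagonally. Almost periodicity makes this pair nearly covariant, and an average over a F\o lner set turns it into a completely positive map. We quote two textbook facts. One is the equality of full and reduced crossed products for amenable groups, which is also used in \cite{O}. The other is Voiculescu's abstract characterization of quasidiagonality, which we use where \cite{O} works with the spatial definition.

The ingredients have precedents. The computation in Lemma~\ref{cov} occurs inside the proof of \cite[Claim~3]{LO}, for compressions of the regular representation by Orfanos's projections. The average is adapted from the usual proof that crossed products by amenable groups preserve nuclearity (\cite[Section~4.2]{BO}). The reduction in Lemma~\ref{local} is standard; see for example the proof of \cite[Theorem~4.2]{DPS}. Our point is that Orfanos's hypothesis controls the failure of covariance uniformly over the whole F\o lner set, so that the usual average still works.

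\section{Background and construction of the maps $\psi_n$}
Groups are discrete and countable, and abstract C*-algebras are unital and separable. We abbreviate unital completely positive to u.c.p.

\begin{dfn}
A C*-algebra $A$ is \emph{quasidiagonal} if, in some faithful representation on a separable Hilbert space, there are finite rank projections $Q_j$ tending strongly to $I$ with $\|[a,Q_j]\|\to0$ for every $a\in A$.
\end{dfn}

The projections $Q_j\otimes I_d$ then show that $M_d(A)$ is quasidiagonal as well.

\begin{thm}[Voiculescu {\cite[Theorem~1]{V}}]\label{voi}
A C*-algebra $B$ is quasidiagonal if and only if for every finite $\Omega\subset B$ and $\varepsilon>0$ there is a completely positive contraction $\theta:B\to M_d(\mathbb C)$, for some $d$, such that
\[\|\theta(xy)-\theta(x)\theta(y)\|<\varepsilon\quad\mbox{and}\quad\|\theta(x)\|>\|x\|-\varepsilon\qquad(x,y\in\Omega).\]
\end{thm}

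Call a sequence of u.c.p.\ maps $\psi_n:B\to B_n$ an \emph{approximate embedding} if, for all $x,y\in B$, we have $\|\psi_n(xy)-\psi_n(x)\psi_n(y)\|\to0$ and $\|\psi_n(x)\|\to\|x\|$.

\begin{lem}\label{local}
If $B$ has an approximate embedding into quasidiagonal C*-algebras $B_n$, then $B$ is quasidiagonal.
\end{lem}

\begin{proof}
Choose $n$ so that $\psi_n$ satisfies the two inequalities of Theorem~\ref{voi} for $(\Omega,\varepsilon/2)$. Then choose $\theta:B_n\to M_d(\mathbb C)$ as in that theorem for $(\psi_n(\Omega),\varepsilon/2)$. The composition $\theta\circ\psi_n$ works for $(\Omega,\varepsilon)$.
\end{proof}

Let $G$ be amenable and residually finite. As in \cite{O}, a sequence of \emph{F\o lner sets} is an increasing sequence of finite sets $F_n\ni e$, with union $G$, such that $|F_n\triangle F_ns|/|F_n|\to0$ for each $s\in G$. A \emph{tiling} $G=K_nL_n$ consists of a finite index normal subgroup $L_n$ and a set $K_n$ that meets each coset of $L_n$ exactly once.

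\begin{dfn}\label{ap}
An action $\alpha$ of $G$ on $A$ is \emph{almost periodic} if there are F\o lner sets $F_n$ and tilings $G=K_nL_n$, with $F_n\subset K_n$, such that for every $a\in A$
\[\varepsilon_n(a):=\max_{l\in L_n\cap K_nK_n^{-1}F_n}\|\alpha_l(a)-a\|\longrightarrow0.\]
\end{dfn}

Represent $A$ faithfully and unitally on a Hilbert space $\mathcal H$. For any amenable $G$ the full and reduced crossed products agree (\cite[Theorem~4.2.6]{BO}). Thus $A\rtimes_\alpha G$ is the closed span of the operators $\sigma(a)u(s)$ on $\mathcal H\otimes\ell^2(G)$, where
\[\sigma(a)(h\otimes\delta_t)=\alpha_{t^{-1}}(a)h\otimes\delta_t,\qquad u(s)(h\otimes\delta_t)=h\otimes\delta_{st}.\]
These satisfy $u(s)\sigma(a)=\sigma(\alpha_s(a))u(s)$. Every $x\in A\rtimes_\alpha G$ has a matrix $(x_{p,q})_{p,q\in G}$ with entries in $A$. For $x=\sigma(a)u(s)$, the entry $x_{p,q}$ is $\alpha_{p^{-1}}(a)$ if $p=sq$, and $0$ otherwise.

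We now construct the maps $\psi_n$, starting from F\o lner sets and tilings with $F_n\subset K_n$. Identifying $K_n$ with $G/L_n$ gives an action of $G$ on $K_n$, in which $s\cdot k$ is the element of $K_n$ lying in $skL_n$. Let $B_n=M_{|K_n|}(A)$ act on $\mathcal H\otimes\ell^2(K_n)$. The formulas
\[\pi_n(a)(h\otimes\delta_k)=\alpha_{k^{-1}}(a)h\otimes\delta_k,\qquad v_n(s)(h\otimes\delta_k)=h\otimes\delta_{s\cdot k}\qquad(k\in K_n)\]
define a unital *-homomorphism $\pi_n:A\to B_n$ and a unitary representation $v_n$ of $G$ in $B_n$.

\begin{lem}\label{cov}
For all $a\in A$ and $f\in F_n$,
\[\|v_n(f)^*\pi_n(\alpha_f(a))v_n(f)-\pi_n(a)\|\le\varepsilon_n(a).\]
\end{lem}

\begin{proof}
The difference is a diagonal matrix, with entry $\alpha_{(f\cdot k)^{-1}f}(a)-\alpha_{k^{-1}}(a)$ at $k\in K_n$. The isometry $\alpha_k$ takes this entry to $\alpha_l(a)-a$, where $l=k(f\cdot k)^{-1}f\in K_nK_n^{-1}F_n$. Since $f\cdot k$ and $fk$ have the same image in the group $G/L_n$, we also have $l\in L_n$.
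\end{proof}

Define $\psi_n:A\rtimes_\alpha G\to B_n$ by
\[\psi_n(x)=\frac1{|F_n|}\sum_{f,g\in F_n}v_n(f)^*\,\pi_n(x_{f^{-1},g^{-1}})\,v_n(g).\]

\begin{lem}\label{avg}
The map $\psi_n$ is u.c.p., and for all $a\in A$ and $s\in G$,
\[\|\psi_n(\sigma(a)u(s))-\pi_n(a)v_n(s)\|\le\varepsilon_n(a)+\frac{|F_ns\setminus F_n|}{|F_n|}\,\|a\|.\]
\end{lem}

\begin{proof}
To obtain $\psi_n(x)$, compress $x$ to $\mathcal H\otimes\ell^2(F_n^{-1})$, apply $\pi_n$ to each entry, and then apply $T\mapsto V^*TV$, where $V$ is the column $|F_n|^{-1/2}(v_n(g))_{g\in F_n}$. As $V^*V=I$, all three steps are u.c.p.

The $(f^{-1},g^{-1})$ entry of $\sigma(a)u(s)$ is $\alpha_f(a)$ if $g=fs$, and $0$ otherwise. Hence
\[\psi_n(\sigma(a)u(s))=\frac1{|F_n|}\sum_{f\in F_n,\ fs\in F_n}v_n(f)^*\pi_n(\alpha_f(a))v_n(f)\,v_n(s).\]
By Lemma~\ref{cov}, each summand is within $\varepsilon_n(a)$ of $\pi_n(a)v_n(s)$. There are $|F_n|-|F_ns\setminus F_n|$ summands, and the estimate follows.
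\end{proof}

\section{The main result}
The model for the theorem is the following result from \cite{PV}.

\begin{thm}[Pimsner--Voiculescu]\label{pv}
Let $\alpha$ be an action of $\mathbb Z$ on a unital separable quasidiagonal C*-algebra $A$. If $\alpha_{j_n}$ tends to the identity pointwise in norm for some positive integers $j_1<j_2<\dotsb$, then $A\rtimes_\alpha\mathbb Z$ is quasidiagonal.
\end{thm}

We prove its generalization, \cite[Theorem~7]{O}.

\begin{thm}[Orfanos]\label{main}
Let $\alpha$ be an action of a discrete countable amenable residually finite group $G$ on a unital separable quasidiagonal C*-algebra $A$. If $\alpha$ is almost periodic in the sense of Definition~\ref{ap}, then $A\rtimes_\alpha G$ is quasidiagonal.
\end{thm}

Theorem~\ref{pv} is the case $L_n=j_n\mathbb Z$ and $F_n=K_n=\mathbb Z\cap(-j_n/2,j_n/2]$. There only $l=0,\pm j_n$ can occur in $\varepsilon_n(a)$, and $v_n(1)$ is the cyclic shift.

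\begin{proof}
Each $B_n=M_{|K_n|}(A)$ is quasidiagonal, so by Lemma~\ref{local} it is enough to show that $(\psi_n)$ is an approximate embedding.

Write $X_n\approx Y_n$ when $\|X_n-Y_n\|\to0$. Let $x=\sigma(a)u(s)$ and $y=\sigma(b)u(t)$, so that $xy=\sigma(a\alpha_s(b))u(st)$. Then
\[\psi_n(x)\psi_n(y)\approx\pi_n(a)v_n(s)\pi_n(b)v_n(t)\approx\pi_n(a\alpha_s(b))v_n(st)\approx\psi_n(xy).\]
The outer steps are Lemma~\ref{avg}. The middle step is Lemma~\ref{cov}, which applies because $s\in F_n$ for large $n$. Since the $\psi_n$ are linear contractions, $\psi_n(x)\psi_n(y)\approx\psi_n(xy)$ for all $x,y\in A\rtimes_\alpha G$.

For the norms, let $B_n$ act on $\mathcal H\otimes\ell^2(G)$, as zero on the complement of $\mathcal H\otimes\ell^2(K_n)$. Fix $s,t\in G$. For large $n$ both $t$ and $st$ lie in $K_n$, so $s\cdot t=st$ and
\[\pi_n(a)v_n(s)(h\otimes\delta_t)=\sigma(a)u(s)(h\otimes\delta_t)\qquad(a\in A,\ h\in\mathcal H).\]
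By Lemma~\ref{avg}, and again because the $\psi_n$ are linear contractions, $\psi_n(x)\to x$ strongly for every $x\in A\rtimes_\alpha G$. Therefore $\|x\|\le\liminf_n\|\psi_n(x)\|\le\limsup_n\|\psi_n(x)\|\le\|x\|$.
\end{proof}

The version for maximally almost periodic groups, \cite[Corollary~8]{O}, follows. These are the groups whose finite dimensional unitary representations separate points. Their finitely generated subgroups are residually finite by Mal'tsev's theorem, so Definition~\ref{ap} makes sense for the subgroups below.

\begin{cor}
Let $\alpha$ be an action of a discrete countable amenable maximally almost periodic group $G$ on a unital separable quasidiagonal C*-algebra $A$. If every finitely generated subgroup of $G$ acts almost periodically, then $A\rtimes_\alpha G$ is quasidiagonal.
\end{cor}

\begin{proof}
Write $G$ as an increasing union of finitely generated subgroups $G_n$, and let $E_n$ be compression to $\mathcal H\otimes\ell^2(G_n)$. It sends $\sigma(a)u(s)$ to the corresponding element of $A\rtimes_\alpha G_n$ if $s\in G_n$, and to $0$ otherwise. So $E_n:A\rtimes_\alpha G\to A\rtimes_\alpha G_n$ is u.c.p., and it is multiplicative on any two given elements of this form once $n$ is large. Also $E_n(x)\to x$ strongly for every $x$. As before, $(E_n)$ is an approximate embedding, and Theorem~\ref{main} and Lemma~\ref{local} apply.
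\end{proof}

Quasidiagonality of $A$ entered the proof of Theorem~\ref{main} only in its first sentence. For an almost periodic action on any $A$, the maps $\psi_n$ therefore give an embedding
\[A\rtimes_\alpha G\hookrightarrow\prod_nM_{|K_n|}(A)\Big/\bigoplus_nM_{|K_n|}(A),\]
together with an explicit u.c.p.\ lift.

\end{document}
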